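\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rec}{\mathit{rec}\,}
\newcommand{\pri}{\mathit{pri}}
\newcommand{\nil}{\underline{0}}
\newcommand{\one}{\underline{1}}
\newcommand{\tch}{+^{t}}
\newcommand{\pco}[1]{\mathbin{\Vert_{#1}}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\raw}[1]{\overset{#1}{\longmapsto}}
\newcommand{\war}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\tos}{\Longrightarrow}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\tc}{\simeq_T}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}

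\title{Axiomatizing Maximal Progress for Open Terms and Multiple Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under maximal progress a silent step pre-empts the passage of time, and Milner's law for escaping divergence becomes unsound. Bravetti repaired the proof system with an auxiliary operator $\pri$ and proved it complete for closed terms. He extended it to a syntactic class of finite-state processes with one clock. We strengthen both results. For the basic calculus we axiomatize standard observational congruence without auxiliary operators, and prove completeness for all open expressions. For discrete time we allow finitely many clocks, and silent steps that pre-empt arbitrary sets of clocks. Silent cycles then cannot be eliminated. We nevertheless obtain a complete axiomatization for all finite-state processes in which recursion through timed choice and static operators is weakly guarded.
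\end{abstract}

\section{Introduction}

Many timed process calculi assume \emph{maximal progress}: time may not pass while an internal step is possible~\cite{HR}. This gives the silent action $\tau$ priority over the delay $\delta$. It invalidates the law $\rec X.(\tau.X+E)=\rec X.\tau.E$, on which Milner's completeness theorem for observational congruence rests~\cite{Mil89}.

Bravetti~\cite{Bra}, extending joint work with Gorrieri~\cite{BG}, overcame this with an operator $\pri(E)$ that discards the initial delays of $E$. His system $\A$ is complete for the closed terms of a basic calculus with prefix, choice and unguarded recursion. Milner's theorem, by contrast, covers open terms and needs no additional operator. Bravetti also axiomatized a discrete time calculus with one clock, for processes whose recursions avoid the static operators and cross a timed choice only behind an action. He pointed out that his method does not directly extend to several clocks with scoping, where states on a silent cycle may let time pass.

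In Section~\ref{sec:basic} we recover the full strength of Milner's theorem under maximal progress. We give a system $\B$ over the original signature that is \emph{sound and complete for all expressions, open or closed} (Theorem~\ref{thm:open}). The calculus and the equivalence are those of~\cite{Bra}. We keep silent self-loops in normal forms and compare expressions under a single generic substitution. It follows that $\A$, too, is complete for open $\pri$-free expressions.

In Section~\ref{sec:time} we turn to discrete time, with \emph{several clocks and an arbitrary scope for each silent step}. Here the obstacle noted in~\cite{Bra} is real: some processes have no equivalent without silent cycles (Proposition~\ref{prop:cycles}). We therefore add cycles instead of removing them, until equivalent processes become strongly bisimilar. The resulting system $\T$ is complete for all finite-state processes whose recursions through timed choice and static operators are weakly guarded (Theorem~\ref{thm:time}). Time determinism is not required. Already for one clock this covers more processes than~\cite{Bra}. In particular, the restriction on timed choice can be dropped altogether (Corollary~\ref{cor:spec}).

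Section~\ref{sec:rw} discusses related work, and Section~\ref{sec:fw} states what remains open.

\section{Axiomatizing Prioritized Open Behaviors}\label{sec:basic}

\subsection{The Basic Calculus}

There are infinitely many visible actions $a,b,\dots$, a silent action $\tau$ and a delay $\delta$. We let $\alpha$ range over the visible actions and $\tau$, and $\gamma$ over all actions. Expressions, taken up to renaming of bound variables, are given by
\[E::=\nil\mid X\mid\gamma.E\mid E+E\mid\rec X.E .\]
A \emph{process} is a closed expression. Transitions are those of CCS, except that a process with a $\tau$ transition has no $\delta$ transition. A process without $\tau$ transitions is \emph{stable}.

Weak bisimilarity $\approx$ and observational congruence $\simeq$ are the standard relations, with $\delta$ treated as visible. For open expressions, $E\simeq F$ means that $E\rho\simeq F\rho$ for all closed substitutions $\rho$.

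An occurrence of a variable is \emph{weakly guarded} if it lies under a prefix, and \emph{fully unguarded} otherwise. It is \emph{guarded} if it lies under a non-silent prefix. A variable is (weakly) guarded in $E$ if all its free occurrences are. An expression is (weakly) guarded if $X$ is so in $F$ for each of its subexpressions $\rec X.F$. We write $\equiv$ for syntactic identity and, following~\cite{LDH}, abbreviate
\[\Delta(E)\equiv\rec Y.(\tau.Y+E),\qquad Y\text{ not free in }E .\]

\subsection{Axiomatization}

The system $\B$ is shown in Table~\ref{tab:B}. Derivations use equational logic, with congruence rules for all operators including recursion. They are closed under substitution. We use (A1)--(A4) without mention. We write $E\sqsupseteq F$ if $E=E+F$ is derivable; this relation is a preorder.

\begin{table}[t]
\[\begin{array}{|ll|}\hline
\text{(A1--4)}&E+F=F+E\quad (E+F)+G=E+(F+G)\quad E+E=E\quad E+\nil=E\\
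\text{(Rec1)}&\rec X.E=E\{\rec X.E/X\}\\
\text{(Rec2)}&F=E\{F/X\}\ \Rightarrow\ F=\rec X.E\qquad\text{if $X$ is guarded in $E$}\\
\text{(Ung1)}&\rec X.(X+E)=\rec X.E\\ \hline
\text{(Tau1)}&\gamma.\tau.E=\gamma.E\\
\text{(Tau2)}&E+\tau.E=\tau.E\\
\text{(Tau3)}&\gamma.(E+\tau.F)+\gamma.F=\gamma.(E+\tau.F)\\ \hline
\text{(MP)}&\tau.E+\delta.F=\tau.E\\
\text{(Div1)}&\rec X.(\tau.(X+E)+F)=\rec X.\Delta(E+F)\\
\text{(Div2)}&\rec X.(\Delta(X+E)+F)=\rec X.\Delta(E+F)\\
\text{(Esc1)}&\Delta(\tau.E+F)=\tau.(\tau.E+F)\\
\text{(Esc2)}&\Delta(\sum_{i=1}^n a_i.E_i)=\tau.\sum_{i=1}^n a_i.E_i\qquad(n\ge0)\\ \hline
\end{array}\]
\caption{The axiom system $\B$}\label{tab:B}
\end{table}

By (Rec1), $\Delta(E)=\tau.\Delta(E)+E$. Hence $\Delta(E)\sqsupseteq E$ and, by (Tau2), $\Delta(E)=\tau.\Delta(E)$. Taking $E\equiv\nil$ in (Div1) gives
\begin{equation}\label{eq:dd}
\rec X.(\tau.X+F)=\rec X.\Delta(F).
\end{equation}

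\subsection{Soundness}

We use the soundness of $\A$ for open expressions~\cite[Section 2.4]{Bra}. That system contains the first two groups of Table~\ref{tab:B}, with (Rec2) available whenever $E$ is $\pri$-free. It also contains the laws
\begin{gather*}
\pri(\nil)=\pri(\delta.E)=\nil,\qquad \pri(\alpha.E)=\alpha.E,\qquad\pri(E+F)=\pri(E)+\pri(F),\\
\tau.E+F=\tau.E+\pri(F),\qquad \rec X.(\tau.X+E)=\rec X.\tau.\pri(E),\\
\rec X.(\tau.(X+E)+F)=\rec X.(\tau.X+E+F)=\rec X.(\tau.(\pri(X)+E)+F).
\end{gather*}

\begin{thm}\label{thm:soundB}
If $\B\vdash E=F$, then $\A\vdash E=F$, and hence $E\simeq F$.
\end{thm}
\begin{proof}
In $\A$ we have $\Delta(E)=\tau.\pri(E)$. This and the laws for $\pri$ give (MP), (Esc1) and (Esc2). Both sides of (Div1) equal $\rec X.(\tau.X+E+F)$. The left side of (Div2) equals
\[\rec X.(\tau.(\pri(X)+\pri(E))+F)=\rec X.(\tau.X+\pri(E)+F)=\rec X.(\tau.X+E+F).\qedhere\]
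\end{proof}

\subsection{Completeness}

An \emph{equation set} $S=\{X_i=H_i\mid 1\le i\le n\}$ is \emph{guarded} if the relation ``$X_j$ is not guarded in $H_i$'' has no cycle. Its \emph{standard solution} $\sol(S)$ is obtained by substituting $\rec X_n.H_n$ for $X_n$, solving the remaining equations, and substituting back. Under this solution each equation becomes an instance of (Rec1). We use the following result of Milner.

\begin{thm}[unique solution~\cite{Mil89}]\label{thm:unique}
Expressions that provably solve a guarded equation set $S$ are provably equal to the components of $\sol(S)$. The proof uses only (Rec1) and (Rec2).
\end{thm}

Call an expression \emph{$\Delta$-guarded} if it is built from $\nil$ and variables by prefix, choice, $\Delta$, and recursions $\rec X.G$ with $X$ guarded in $G$. This class is closed under substitution.

\begin{lem}\label{lem:dg}
Every expression is provably equal to a $\Delta$-guarded one.
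\end{lem}
\begin{proof}
Consider the $\Delta$-guarded expressions of the form
\[U::=\nil\mid X\mid U+U\mid\tau.U\mid\Delta(U)\mid\gamma.G\qquad(\gamma\neq\tau,\ G\ \Delta\text{-guarded}).\]
If $X$ is not guarded in $U$, then $U\sqsupseteq X$. This follows by induction from $\tau.U\sqsupseteq U$ and $\Delta(U)\sqsupseteq U$.

We show by structural induction that every expression equals some $U$. Only $\rec X.U$ needs an argument. View $U$ as a sum, and call a summand \emph{bad} if it differs from $\tau.X$ and $X$ is not guarded in it. A bad summand $X$ is removed by (Ung1). A bad summand $\tau.U'$ or $\Delta(U')$ equals $\tau.(X+U')$ or $\Delta(X+U')$. By (Div1) or (Div2), followed by \eqref{eq:dd}, it may be replaced by $\tau.X+U'$. Each step decreases the total size of the bad summands.

When none is left, we remove the summand $\tau.X$, if present, by \eqref{eq:dd}. We obtain $\rec X.V$, where $V$ has the above form and $X$ is guarded in $V$. Its unfolding $V\{\rec X.V/X\}$ again has that form.
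\end{proof}

A \emph{$\Delta$-set} is a guarded equation set whose equations are \emph{plain}, $X_i=H_i$, or \emph{looping}, $X_i=\Delta(H_i)$. Each $H_i$ is a sum of terms $\gamma.X_j$ and of free variables $W$. We call the indices \emph{nodes}, and regard a summand $\gamma.X_j$ of $H_i$ as a $\gamma$-\emph{edge} from $i$ to $j$. Guardedness says that there is no cycle of $\tau$-edges. The set is \emph{prioritized} if no $\delta$-edge leaves a looping node or a node with a $\tau$-edge.

\begin{lem}[representability]\label{lem:rep}
Every expression is the component at a plain node, called the root, of a provable solution of a prioritized $\Delta$-set.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:dg} we may use induction on $\Delta$-guarded expressions, ignoring priority at first. We maintain the invariant that a variable guarded in the expression occurs at no node reachable from the root by zero or more $\tau$-edges.

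The cases of $\nil$ and variables are immediate. For a prefix or a sum, add a new root. Now let $G$ have a set with root equation $X_1=H_1$. For $\Delta(G)$, add an equation $X'=\Delta(H_1)$ and a new root $X''=\tau.X'$. Both are solved by $\Delta(G)$.

For $\rec X.G$, substitute $\rec X.G$ for $X$ in the solution. Replace every summand $X$ in the set by $H_1$, which does not contain $X$. By (Rec1) the new equations are solved. A new $\tau$-cycle would contain an old $\tau$-path from the root to a node containing $X$, and the invariant excludes this. The nodes $\tau$-reachable from the root are unchanged, so the invariant persists.

Finally, delete the pre-empted $\delta$-edges by (MP).
\end{proof}

Fix a prioritized $\Delta$-set $S$. Choose a fresh visible action $w$ for each free variable $W$, and one further fresh action $e$. Put
\[\rho(W)\equiv w.\nil+\delta.e.\nil .\]
We identify node $i$ with the process $\sol(S)_i\rho$. Up to strong bisimilarity, its transitions are:
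\begin{itemize}
\item its edges, and a $\tau$ self-loop if it is looping;
\item a $w$ transition to $\nil$ for each summand $W$;
\item a $\delta$ transition to $e.\nil$, if it is stable and has a variable summand.
\end{itemize}
No node can weakly perform $e$, so no node is weakly bisimilar to $e.\nil$.

Let $[i]$ be the $\approx$-class of node $i$. Call a class \emph{timed} if one of its nodes has a $\delta$ transition. For a class $c$, let $H_c$ be the sum of the variable summands of its nodes and of all terms $\gamma.Z_{[j]}$ such that a node of $c$ has a $\gamma$-edge to $j$ and $(\gamma,[j])\ne(\tau,c)$. Consider the equations
\[Z_c=H_c\quad(c\text{ timed}),\qquad\qquad Z_c=\Delta(H_c)\quad(c\text{ not timed}).\]
From now on $Z_c$ denotes their standard solution, and $H_c$ the corresponding instance. Put $\widehat H_i\equiv H_i\{Z_{[j]}/X_j\}_j$. Let $G_i$ be $\widehat H_i$ if $i$ is plain, and $\Delta(\widehat H_i)$ if $i$ is looping.

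\begin{lem}[absorption]\label{lem:abs}
Suppose that a path of edges from $i$ to $l$ has its label in $\tau^*\alpha\tau^*$, or in $\delta\tau^*$. Then $\widehat H_i\sqsupseteq\alpha.Z_{[l]}$, or $\widehat H_i\sqsupseteq\delta.Z_{[l]}$, respectively. If a path of zero or more $\tau$-edges leads from $i$ to a node with summand $W$, then $\widehat H_i\sqsupseteq W$.
\end{lem}
\begin{proof}
We have $\tau.Z_c\sqsupseteq Z_c\sqsupseteq H_c$. If there is a $\tau$-edge from $j$ to $k$, then $[j]=[k]$ or $Z_{[j]}\sqsupseteq\tau.Z_{[k]}$. In both cases $\gamma.Z_{[j]}\sqsupseteq\gamma.Z_{[k]}$ for every $\gamma$, using (Tau3). Chain these facts along the path, starting from the summand of $\widehat H_i$ given by its first edge.
\end{proof}

\begin{lem}\label{lem:collapse}
For every node $i$ we have $\B\vdash\tau.G_i=\tau.Z_{[i]}$.
\end{lem}
\begin{proof}
Put $c=[i]$. Suppose first that $i$ has a $\tau$-edge into $c$. Then $\widehat H_i$ consists of $\tau.Z_c$ and summands of $H_c$, so $\widehat H_i=\tau.Z_c$. The claim follows by (Tau1), and by (Esc1) if $i$ is looping.

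Now suppose that $i$ has no such edge. If $c$ is timed, it contains a stable node, so no $\tau$-edge leaves $c$. Then $i$ has no $\tau$-edge at all. It is not looping, since it can weakly perform $\delta$. So $i$ is stable whenever $c$ is timed.

We claim that $\widehat H_i=H_c$. Each summand of $\widehat H_i$ is one of $H_c$. Conversely, a summand of $H_c$ comes from a transition of a node of $c$, which $i$ can match. Omitting self-loops from the matching sequence gives a path as in Lemma~\ref{lem:abs}:
\begin{itemize}
\item For a summand $\tau.Z_d$, the path is nonempty because $d\ne c$.
\item For a summand $W$, it leads to a node that performs $w$, and that node contains $W$.
\item For a summand $\delta.Z_d$, the class $c$ is timed, so the sequence begins with $\delta$. This step cannot lead to $e.\nil$, so it is an edge.
\end{itemize}
Visible prefixes are immediate. Thus $\widehat H_i\sqsupseteq H_c$, which proves the claim.

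If $c$ is timed, then $G_i=Z_c$. Otherwise $Z_c=\Delta(\widehat H_i)$, which is $G_i$ if $i$ is looping. The remaining case is a plain node $i$ without $\delta$ transitions. Either $H_i$ has a $\tau$ summand, or it consists of visible prefixes only, because a variable in a stable node yields a $\delta$ transition. So $Z_c=\tau.G_i$ by (Esc1) or (Esc2), and (Tau1) concludes.
\end{proof}

\begin{thm}\label{thm:open}
For all expressions $E,F$, open or closed, $E\simeq F$ if and only if $\B\vdash E=F$.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:soundB}. For the other, let $S$ be the disjoint union of the sets given by Lemma~\ref{lem:rep}, with roots $r$ and $r'$. By Theorem~\ref{thm:unique} and soundness, $r\simeq E\rho\simeq F\rho\simeq r'$.

Lemma~\ref{lem:collapse} and (Tau1) give $\gamma.G_j=\gamma.Z_{[j]}$ for all $\gamma$ and $j$. Hence the $G_i$ provably solve $S$. By Theorem~\ref{thm:unique}, $E=\widehat H_r$ and $F=\widehat H_{r'}$.

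Every transition of $r$ is matched by a nonempty sequence from $r'$. As $r'$ is plain, this sequence does not begin with a self-loop. If the transition is a $\delta$-edge, then both roots are stable, and the sequence begins with a $\delta$-edge. Lemma~\ref{lem:abs} therefore gives $\widehat H_{r'}\sqsupseteq\widehat H_r$. The converse is symmetric, so $\widehat H_r=\widehat H_{r'}$.
\end{proof}

By Theorem~\ref{thm:soundB}, the system $\A$ is also complete for open $\pri$-free expressions.

\begin{rem}
The family (Esc2) can be replaced by its cases $n=0,1$ and the rule
\[\Delta(E)=\tau.E,\quad\Delta(F)=\tau.F\ \Rightarrow\ \Delta(E+F)=\tau.(E+F).\]
The rule is sound because $\Delta(P)\simeq\tau.P$ holds exactly when $P$ has no $\delta$ transition. Thus finitely many schemata over the original signature suffice.
\end{rem}

\section{Discrete Time with Multiple Clocks}\label{sec:time}

\subsection{The Calculus}

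Fix a finite nonempty set $C$ of \emph{clocks} $\sigma$. For each $K\subseteq C$ there is a silent action $\tau_K$, which pre-empts exactly the clocks in $K$. We write $\tau$ for $\tau_C$ and $\iota$ for $\tau_\emptyset$. Now $\alpha$ ranges over visible and silent actions, and $\gamma$ over these and the clocks. The syntax is
\[E::=\nil\mid X\mid\gamma.E\mid E+E\mid\rec X.E\mid E\tch E\mid E\pco{L}E\mid E[f].\]
Here $L$ is a finite set of visible actions. The relabelling $f$ sends finitely many visible actions to visible or silent ones, and fixes all other labels. It includes hiding, with any scope. Finiteness costs nothing, since a process can perform only finitely many different actions. The last two operators are called \emph{static}.

\emph{Raw} transitions $\raw{\gamma}$ are generated by the CCS rules for prefix, choice and recursion, by the following rules, and by their symmetric versions:
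\begin{gather*}
\frac{P\raw{\alpha}P'}{P\tch Q\raw{\alpha}P'}\qquad
\frac{P\raw{\sigma}P'\quad Q\raw{\sigma}Q'}{P\tch Q\raw{\sigma}P'\tch Q'}\qquad
\frac{P\raw{\gamma}P'}{P[f]\raw{f(\gamma)}P'[f]}\\[1ex]
\frac{P\raw{\alpha}P'}{P\pco{L}Q\raw{\alpha}P'\pco{L}Q}\ (\alpha\notin L)\qquad
\frac{P\raw{\gamma}P'\quad Q\raw{\gamma}Q'}{P\pco{L}Q\raw{\gamma}P'\pco{L}Q'}\ (\gamma\in L\cup C).
\end{gather*}
Put $I(P)=\{a\mid P\raw{a}\}$ and $\Pre(P)=\bigcup\{K\mid P\raw{\tau_K}\}$. The transitions of the calculus are defined by
\[P\ar{\gamma}P'\quad\text{iff}\quad P\raw{\gamma}P'\text{ and }\gamma\notin\Pre(P).\]
Clock transitions are called \emph{ticks}. For $+$, $\tch$ and the static operators, $\Pre$ of a compound contains $\Pre$ of its arguments. So cutting ticks once, as above, agrees with cutting them at every operator.

Timed prefixes and termination are abbreviations, with $X$ fresh:
\begin{gather*}
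\alpha^t.E\equiv\rec X.\Big(\alpha.E+\sum_{\sigma}\sigma.X\Big),\qquad
\sigma^t.E\equiv\rec X.\Big(\sigma.E+\sum_{\sigma'\ne\sigma}\sigma'.X\Big),\qquad
\one\equiv\rec X.\sum_\sigma\sigma.X .
\end{gather*}
\emph{Specification} expressions are built from $\nil$, $\one$ and variables by timed prefixes, $\tch$, static operators and recursion. With $C=\{\delta\}$, $\tau$ as the only silent action, and hiding as the only relabelling, they form the discrete time calculus of~\cite{Bra}. By induction on inferences, a specification process has at most one raw $\sigma$-successor for each $\sigma$, and all its raw successors are specification processes.

An expression is \emph{basic} if it contains neither $\tch$ nor static operators. It is \emph{sequential} if it is built from variables and arbitrary processes by prefix, $+$ and recursion. Let $\cong$ be the least congruence for $\tch$ and the static operators that makes $\tch$ associative and commutative, and idempotent on specification processes.

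\begin{defi}
An expression is \emph{admissible} if, in each subexpression $\rec X.F$, no fully unguarded occurrence of $X$ in $F$ lies within an argument of $\tch$ or of a static operator. A process is \emph{finite-state} if it reaches finitely many processes up to $\cong$.
\end{defi}

Transitions preserve admissibility. The following processes are admissible and finite-state, and lie outside the class treated in~\cite{Bra}:
\[\rec X.(a^t.\one\tch\delta^t.\delta^t.X),\qquad
\big(\rec X.a^t.(X\pco{\emptyset}b^t.\one)\big)\pco{\{a\}}a^t.a^t.\one .\]

\subsection{Time Observational Congruence}

Ordinary weak bisimilarity is not preserved by hiding in this setting. It relates $\iota.(a.\nil+\sigma.\nil)+\sigma.\nil$ to $\iota.(a.\nil+\sigma.\nil)$, yet only the former can ever tick once $a$ is relabelled to $\tau$. As in~\cite{CLM}, we therefore record which actions are offered when a clock ticks.

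Write $\tos$ for a possibly empty sequence of silent steps. Write $\war{a}$ for $\tos\ar{a}\tos$, and $\war{\tau_K}$ for a nonempty sequence of silent steps of any scopes. Write $P\war{\sigma,B}P'$ if $P\tos P''\ar{\sigma}\tos P'$ for some $P''$ with $I(P'')\subseteq B$.

\begin{defi}
A relation $\beta$ is a \emph{weak simulation} if, whenever $P\,\beta\,Q$ and $P\ar{\gamma}P'$, there is $Q'$ with $P'\,\beta\,Q'$ and
\[Q\war{\gamma}Q'\ \ (\gamma\text{ visible}),\qquad Q\tos Q'\ \ (\gamma\text{ silent}),\qquad Q\war{\gamma,I(P)}Q'\ \ (\gamma\text{ a clock}).\]
The largest symmetric weak simulation is $\approx$. \emph{Time observational congruence} $\tc$ is the largest symmetric relation $\beta$ such that $P\,\beta\,Q$ implies:
\begin{enumerate}
\item $\Pre(P)=\Pre(Q)$, and $I(P)=I(Q)$ unless $\Pre(P)=C$;
\item if $P\ar{\alpha}P'$, then $Q\war{\alpha}Q'$ for some $Q'\approx P'$;
\item if $P\ar{\sigma}P'$, then $Q\ar{\sigma}Q'$ for some $Q'$ with $P'\,\beta\,Q'$.
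\end{enumerate}
It is extended to open expressions by closed substitutions.
\end{defi}

Weak simulations are the ordinary ones for the system in which a tick of $P$ carries every label $(\sigma,B)$ with $B\supseteq I(P)$. Hence they compose, and both relations are equivalences. Writing $\sim$ for strong bisimilarity of \emph{raw} transitions, we have ${\sim}\subseteq{\tc}\subseteq{\approx}$.

Suppose that $C=\{\delta\}$ and $\iota$ does not occur. Ticking states are then stable, and weakly bisimilar stable states offer the same actions. So $\approx$ is ordinary weak bisimilarity, condition~1 follows from condition~2, and $\tc$ is the congruence of~\cite{Bra}.

\begin{prop}\label{prop:cycles}
Let $P$ and $Q$ be the standard solution of $X=\iota.Y+a.\nil+\sigma.\nil$ and $Y=\iota.X+b.\nil+\sigma.\nil$, with $a\neq b$. Every process $R\approx P$ has an infinite silent computation.
\end{prop}
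\begin{proof}
Since $P\approx Q$, every silent derivative of $R$ is equivalent to $P$. One without silent steps would have to offer both $a$ and $b$. It could then not match the tick of $P$, because $I(P)=\{a\}$.
\end{proof}

\begin{lem}\label{lem:ops}
The static operators preserve $\approx$. All operators other than recursion preserve $\tc$.
\end{lem}
\begin{proof}
Actions are matched as in CCS. For ticks, note that $I$ and $\Pre$ of a compound are monotone functions of $I$ and $\Pre$ of its arguments.

Let $P\approx Q$, and suppose that $P\pco{L}R$ or $P[f]$ ticks on $\sigma$. Then so does $P$, and $Q\tos Q''\ar{\sigma}$ with $I(Q'')\subseteq I(P)$. Thus $Q''\pco{L}R$, respectively $Q''[f]$, also ticks on $\sigma$, and offers no more actions.

Let $P\tc Q$. Prefixing is immediate. For the other operators, either both compounds pre-empt all clocks, or $P$ and $Q$ have the same $I$ and $\Pre$. In both cases condition~1 holds for the compounds. They therefore pre-empt the same clocks, and their ticks are matched componentwise.
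\end{proof}

We abbreviate $G\{P/X\}$ to $G\{P\}$ and write composition of relations by juxtaposition. The next two proofs use the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $\beta\subseteq{\approx}$ be symmetric and satisfy conditions 1 and 2. Suppose that it satisfies condition 3 with the derivatives related by ${\tc}\beta{\tc}$. Then ${\tc}\beta{\tc}$ satisfies all three conditions, so $\beta\subseteq{\tc}$.
\end{itemize}

\begin{lem}\label{lem:mutual}
Let $P\equiv\rec X.E$ and $Q\equiv\rec X.F$ be processes. If $E\{Q\}\tc Q$ and $F\{P\}\tc P$, then $P\tc Q$. Consequently $\tc$ is a congruence for recursion.
\end{lem}
\begin{proof}
Let $\beta$ be the symmetric closure of the set of pairs $(G\{P\},G\{Q\})$, where $G$ has at most $X$ free. We prove the following by induction on the inference of $G\{P\}\raw{\gamma}P'$.
\begin{enumerate}
\item[(a)] If $\gamma=\alpha$, then $G\{Q\}\war{\alpha}Q'$ with $P'\mathrel{\beta{\approx}}Q'$. If $\alpha=\tau_K$, then $K\subseteq\Pre(G\{Q\})$. If $\alpha$ is visible, then $\alpha\in I(G\{Q\})$ or $\Pre(G\{Q\})=C$.
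\item[(b)] If $\gamma=\sigma$, then $\sigma\in\Pre(G\{Q\})$, or $G\{Q\}\ar{\sigma}Q'$ with $P'\mathrel{\beta{\tc}}Q'$.
\end{enumerate}
If $G\equiv X$, the transition comes from a shorter inference for $E\{P\}$. The induction hypothesis gives the conclusion for $E\{Q\}$, and $E\{Q\}\tc Q$ transfers it to $Q$. If $G$ is a recursion, apply the hypothesis to its unfolding. Prefixes are immediate.

For the other operators, apply the hypothesis to the premises and recombine the answers. Their targets are related as required by Lemma~\ref{lem:ops}. A clock pre-empted in an argument is pre-empted in the compound, and the raw tick assembled for the compound is a transition unless it is pre-empted. A new silent step arises only when $G\equiv G_1[f]$ and $f(a)=\tau_K$. In that case either alternative for $a$ in (a) yields $K\subseteq\Pre(G\{Q\})$.

The same holds with $P$ and $Q$ exchanged. Hence $\beta$ satisfies condition~1, and $\beta{\approx}$ is a weak simulation. So ${\approx}\beta{\approx}$ is a symmetric weak simulation, and $\beta\subseteq{\approx}$. Now apply $(\dagger)$ and take $G\equiv X$.

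Finally, if $E\tc F$, then $E\{Q\}\tc F\{Q\}\sim Q$, and symmetrically.
\end{proof}

\begin{lem}\label{lem:rec2}
Let $E$ be sequential, with at most $X$ free and $X$ guarded in $E$. If $P\tc E\{P\}$ and $Q\tc E\{Q\}$, then $P\tc Q$.
\end{lem}
\begin{proof}
Let $\beta$ be the symmetric closure of the pairs $(G\{P\},G\{Q\})$, where $G$ satisfies the hypotheses on $E$. The raw transitions of $G\{R\}$ have the form $G\{R\}\raw{\gamma}G'\{R\}$, for a set of pairs $(\gamma,G')$ that does not depend on $R$. Here $G'$ is sequential, and $X$ is guarded in $G'$ if $\gamma$ is silent.

So related processes have the same $I$ and $\Pre$, and silent steps are matched exactly within $\beta$. Other steps are matched exactly within ${\tc}\beta{\tc}$. Indeed $G'\{P\}\tc G'\{E\}\{P\}$, likewise for $Q$, and $X$ is guarded in $G'\{E\}$.

Any weak move is therefore matched within ${\approx}\beta{\approx}$: copy it up to and including its non-silent step, then transfer the remaining silent steps through $\approx$, $\beta$ and $\approx$. Thus $\beta\subseteq{\approx}$, and $(\dagger)$ gives $E\{P\}\tc E\{Q\}$.
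\end{proof}

\subsection{Axiom System}

The system $\T$ contains (A1)--(A4), (Rec1), (Ung1), the rule (Rec2) restricted to sequential $E$, and the axioms of Tables~\ref{tab:T} and~\ref{tab:S}. Derivations are closed under substitution of basic expressions. Theorem~\ref{thm:unique} applies to sequential equation sets, with solutions that are closed or basic.

\begin{table}[t]
\[\begin{array}{|ll|}\hline
\text{(MP)}&\tau_K.E+\sigma.F=\tau_K.E\qquad(\sigma\in K)\\
\text{(Scope)}&\tau_K.E+\tau_{K'}.F=\tau_{K\cup K'}.E+\tau_{K'}.F\\
\text{(T1)}&\alpha.\tau.E=\alpha.E\\
\text{(T2)}&E+\tau.E=\tau.E\\
\text{(T3)}&\alpha.(E+\tau.F)+\alpha.F=\alpha.(E+\tau.F)\\
\text{(T4)}&\tau.(\sigma.\tau.E+G)=\tau.(\sigma.E+G)\\
\text{(T5)}&\tau.(\sigma.(E+\tau.F)+\sigma.F+G)=\tau.(\sigma.(E+\tau.F)+G)\\
\text{(T6)}&\tau_K.(a.E+F)+a.G+a.E=\tau_K.(a.E+F)+a.G\\
\text{(Loop)}&\tau.E=\rec X.\tau.(\iota.X+E)\qquad(X\text{ not free in }E)\\
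\text{(Fair)}&\rec X.(\tau.X+M+F)=\rec X.(\tau.X+M+F+\tau.(\iota.X+N))\\ \hline
\end{array}\]
\caption{Axioms of $\T$ for silent steps}\label{tab:T}
\end{table}

\begin{table}[t]
\[\begin{array}{|ll|}\hline
\text{(Exp1)}&G\tch H=\sum_{\gamma_k\notin C}\gamma_k.E_k+\sum_{\gamma'_l\notin C}\gamma'_l.F_l+\sum_{\gamma_k=\gamma'_l\in C}\gamma_k.(E_k\tch F_l)\\[.4ex]
\text{(Exp2)}&G\pco{L}H=\sum_{\gamma_k\notin L\cup C}\gamma_k.(E_k\pco{L}H)+\sum_{\gamma'_l\notin L\cup C}\gamma'_l.(G\pco{L}F_l)\\
&\hspace{2cm}{}+\sum_{\gamma_k=\gamma'_l\in L\cup C}\gamma_k.(E_k\pco{L}F_l)\\[.4ex]
\text{(Exp3)}&G[f]=\sum_k f(\gamma_k).(E_k[f])\\
\text{(TCh1,2)}&E\tch F=F\tch E\qquad(E\tch F)\tch E'=E\tch(F\tch E')\\
\text{(TCh3)}&P\tch P=P\qquad(P\text{ a specification process})\\
\text{(Ung2)}&\rec X.(X\tch E)=\rec X.(\nil\tch E)\\
\text{(Hide)}&P=P^\sharp[h]\qquad(P\text{ a process})\\ \hline
\end{array}\]
\caption{Remaining axioms of $\T$, where $G\equiv\sum_k\gamma_k.E_k$ and $H\equiv\sum_l\gamma'_l.F_l$}\label{tab:S}
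\end{table}

In (Fair) we require
\[M\equiv\sum_i\alpha_i.E_i+\sum_j\tau.(\sigma_j.F_j+G_j),\qquad N\equiv\sum_i\alpha_i.E_i+\sum_j\sigma_j.F_j,\]
where each $G_j$ is a sum of prefixes with $\sigma_j\notin\Pre(G_j)$ and $I(G_j)\subseteq I(N)$. These conditions concern only the labels of the summands. The axiom adds a state to a silent cycle when all moves of that state are already available.

In (Hide) we choose distinct visible actions $i_K$, one for each $K\subseteq C$, that are not mentioned in $P$. The process $P^\sharp$ is obtained by writing $i_K$ for $\tau_K$ in all prefixes and relabellings, and $h$ sends each $i_K$ to $\tau_K$.

\begin{thm}\label{thm:soundT}
If $\T\vdash E=F$, then $E\tc F$.
\end{thm}
\begin{proof}
The inference rules are sound by Lemmas~\ref{lem:ops}--\ref{lem:rec2}. It remains to check closed instances of the axioms.

The two sides of (A1)--(A4), (Rec1), (Exp1--3) and (TCh1,2) are related by $\sim$. The same holds for (TCh3), by determinism of raw ticks. It holds for (Hide), since $\sharp$ preserves and reflects raw transitions. For (Ung1) and (Ung2) use Lemma~\ref{lem:mutual}, as follows. Each side $R$ of (Ung1) has exactly the raw transitions of $E\{R\}$. Each side $R$ of (Ung2) has the actions of $E\{R\}$ and no raw tick; on the left, an inference of a tick would contain a shorter one.

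The two sides of (MP), (Scope), (T1)--(T6) and (Loop) have the same $\Pre$ and no ticks. They have the same $I$, except possibly in (T2), where $\Pre=C$. Condition~2 is immediate, given the equivalences
\[\tau.P\approx P,\qquad\sigma.\tau.P+R\approx\sigma.P+R,\qquad\sigma.(P+\tau.Q)+\sigma.Q+R\approx\sigma.(P+\tau.Q)+R\]
and $\iota.H+P\approx P$ for $H\equiv\rec X.\tau.(\iota.X+P)$. For the last one, relate both $H$ and $\iota.H+P$ to $P$, and note that adding the summand $\iota.H$ changes neither $I$ nor $\Pre$.

For (Fair), put $D\equiv\tau.X+M+F$. Let $R$ be either side, and put $U\equiv\iota.R+N\{R\}$. Then $U\approx R$. Indeed, $U$ matches every move of $R$ after its $\iota$ step, and the actions of $N\{R\}$ are actions of $R$. A tick of $U$ to $F_j\{R\}$ is matched by
\[R\ar{\tau}(\sigma_j.F_j+G_j)\{R\}\ar{\sigma_j}F_j\{R\},\]
which the side conditions permit. Since $D\{R\}\ar{\tau}R$ and $\Pre(D\{R\})=C$, we get $D\{R\}+\tau.U\tc D\{R\}$. For the two choices of $R$, this gives the two hypotheses of Lemma~\ref{lem:mutual}.
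\end{proof}

\subsection{Completeness for Basic Processes}

We use two results of Milner~\cite{Mil84} on basic expressions and strong bisimilarity. First, (A1)--(A4), (Rec1), (Ung1) and (Rec2) are complete when every prefix counts as a guard. Second, an equation set whose variables are weakly guarded in all right-hand sides has a unique solution up to $\sim$.

\begin{lem}\label{lem:strong}
If $P$ and $Q$ are basic processes and $P\sim Q$, then $\T\vdash P=Q$.
\end{lem}
\begin{proof}
We have $P^\sharp\sim Q^\sharp$. Over the alphabet without silent actions, Milner's system is part of $\T$. So $P^\sharp=Q^\sharp$, and (Hide) gives $P=Q$.
\end{proof}

For closed, basic, weakly guarded equation sets, the following operations therefore preserve standard solutions up to provable equality.
\begin{enumerate}
\item[(E1)] Pass to a set that the old solution solves up to $\sim$. This is justified by Lemma~\ref{lem:strong}.
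\item[(E2)] Replace a right-hand side by a provably equal one. This is justified because $\sol$ is built by substitution and recursion.
\item[(E3)] Replace $X=H$ by $X=H+N$, provided that $\T\vdash\rec X.(H+M)=\rec X.(H+M+N)$ for an expression $M$ of the following kind. It is a sum of summands of $H$, in which some occurrences of variables $Y$ have been replaced by $Y+N'$, with $N'$ a summand of the equation of $Y$.
\end{enumerate}
To justify (E3), note that $X\sim X+M$ holds in the solutions of both the old and the new set. By (E1) their equations for $X$ may be replaced by $X=\rec X.(H+M)$ and $X=\rec X.(H+M+N)$, respectively. Now apply (E2).

A \emph{graph set} is a closed set of equations $X_s=\sum_k\gamma_k.X_{t_k}$ in which no clock summand is pre-empted. We identify $s$ with $\sol(S)_s$, so its transitions are exactly its summands.

\begin{thm}[saturation]\label{thm:sat}
If $r$ and $r'$ are states of a graph set $S$ and $r\tc r'$, then $\T\vdash\sol(S)_r=\sol(S)_{r'}$.
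\end{thm}
\begin{proof}
We transform $S$ in four steps. Put $E_s\equiv\sum_{s\ar{\gamma}t}\gamma.Y_t$.

\medskip\noindent\emph{Step 1: separating the root.} We show that $\sol(S)_s$ is provably equal to the component $R_s$ of
\begin{equation}\label{eq:root}
R_s=\sum_{s\ar{\alpha}t}\alpha.Y_t+\sum_{s\ar{\sigma}t}\sigma.R_t,\qquad\qquad Y_s=\tau.E_s .
\end{equation}
Regard the $Y_t$ as free variables. Let $V_s$ and $V'_s$ be the standard solutions of the guarded sets
\[V_s=\sum_{s\ar{\alpha}t}\alpha.Y_t+\sum_{s\ar{\sigma}t}\sigma.V_t,\qquad
V'_s=\tau.\Big(\sum_{s\ar{\alpha}t}\alpha.Y_t+\sum_{s\ar{\sigma}t}\sigma.V'_t\Big).\]
By (T4) the expressions $\tau.V_s$ solve the second set. So $\tau.V_s=V'_s$ is derivable.

By (T1) and (E2), replace each $\alpha.X_t$ in $S$ by $\alpha.\tau.X_t$. Under $R_s\mapsto X_s$ and $Y_s\mapsto\tau.X_s$, the resulting solution solves, up to $\sim$, the $R$-equations of \eqref{eq:root} together with $Y_s=\tau.V_s$. By (E2) we may replace the latter equations by $Y_s=V'_s$. The solution of \eqref{eq:root} solves this last set up to $\sim$, so (E1) finishes the step.

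\medskip\noindent\emph{Step 2: creating cycles.} Write $\langle G\rangle_t$ for $\tau.(\iota.Y_t+G)$. By (Loop), (E2) and (E1), replace each equation $Y_s=\tau.E_s$ by $Y_s=\langle E_s\rangle_s$.

\medskip\noindent\emph{Step 3: saturating the $Y_s$.} Let $\G(s)$ be the finite set of sums $G$ of distinct terms $\gamma.Y_v$, each of which satisfies
\[s\war{\gamma}v\ \ (\gamma\text{ visible}),\qquad s\tos v\ \ (\gamma\text{ silent}),\qquad s\war{\gamma,I(G)}v\ \ (\gamma\text{ a clock}).\]
In particular $E_s\in\G(s)$. We reach the equations
\begin{equation}\label{eq:hub}
Y_s=\sum_{s\war{a}t}a.Y_t+\sum_{s\tos t}\ \sum_{K\subseteq C}\tau_K.Y_t+\sum_{s\tos t}\ \sum_{G\in\G(t)}\langle G\rangle_t
\end{equation}
by repeated use of (E3). The following additions to the equation of $Y_s$ are possible.
\begin{enumerate}
\item[(i)] Add $\iota.Y_s$ and the action summands of $E_s$, by (T2) applied to $\langle E_s\rangle_s$.
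\item[(ii)] Given $\tau_K.Y_t$, add $\tau_{K'}.Y_t$ for any $K'$, by (Scope) with the $\tau$ summand $\langle E_s\rangle_s$.
\item[(iii)] Given $\tau.Y_t$, add any summand $N$ of the equation of $Y_t$, by (T2) with $M\equiv\tau.(Y_t+N)$.
\item[(iv)] Given $a.Y_t$, and $\tau.Y_u$ in the equation of $Y_t$, add $a.Y_u$, by (T3) with $M\equiv a.(Y_t+\tau.Y_u)$.
\end{enumerate}
Closing all equations under (i)--(iv) produces the first two sums of \eqref{eq:hub}, and the summands $\langle E_t\rangle_t$ for $s\tos t$.

Now let $G\in\G(s)$. Its action summands, and $\tau.Y_s$, already occur in the equation of $Y_s$. For each clock summand $\sigma.Y_v$ of $G$, choose a path
\[s\tos t\ar{\sigma}u\tos v\qquad\text{with }I(t)\subseteq I(G).\]
In the summand $\langle E_t\rangle_t$, replace $\sigma.Y_u$ by $\sigma.(Y_u+\tau.Y_v)$. By (T5) the result equals $\tau.(\sigma.Y_v+G')$, where $G'$ is a sum of prefixes with $I(G')=I(t)$ and $\Pre(G')=\Pre(t)$. Since $t$ ticks on $\sigma$, we have $\sigma\notin\Pre(G')$. Thus (Fair), with $X\equiv Y_s$ and $N\equiv G$, provides the premise of (E3) for adding $\langle G\rangle_s$. A final closure under (iii) yields \eqref{eq:hub}.

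\medskip\noindent\emph{Step 4: saturating the $R_s$.} Put $K=\Pre(s)$. By (Scope), give every silent summand of the equation of $R_s$ the scope $K$. As in (iv), add $\tau_K.Y_u$ whenever $s\war{\tau_K}u$, and add $a.Y_u$ whenever $s\ar{a}\tos u$.

Suppose next that $s$ has a silent step to $t$ and $t\war{a}u$. Take $M\equiv\tau_K.(Y_t+a.Y_u)$ in (E3). We may add $a.Y_u$ by (T2) if $K=C$, and by (T6) if $a\in I(s)$. We obtain
\[R_s=\sum_{s\war{\tau_K}t}\tau_K.Y_t+\sum_{\substack{s\war{a}t\\ a\in I(s)\text{ or }K=C}}a.Y_t+\sum_{s\ar{\sigma}t}\sigma.R_t .\]

\medskip\noindent\emph{Conclusion.} In the solution of the final set, relate:
\begin{itemize}
\item $R_s$ to $R_{s'}$, if $s\tc s'$;
\item $Y_s$ to $Y_{s'}$, if $s\approx s'$;
\item $\iota.Y_t+G$ to $\iota.Y_{t'}+G'$, if $t\approx t'$ and $G$, $G'$ have the same summands up to $\approx$ on indices.
\end{itemize}
This is a strong bisimulation for raw transitions. For the first kind of pair, use conditions 1--3. For the second, the first two sums of \eqref{eq:hub} match by the definition of $\approx$. If $s\tos t$ and $G\in\G(t)$, choose $t'\approx t$ with $s'\tos t'$. Matching each move recorded in $G$ by a move of $t'$ gives $G'\in\G(t')$, with the same labels and equivalent targets. The third kind of pair is immediate.

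Hence $R_r\sim R_{r'}$, and Lemma~\ref{lem:strong} completes the proof.
\end{proof}

\subsection{Completeness for the Full Calculus}

\begin{lem}\label{lem:hnf}
An admissible process $P$ has finitely many raw transitions, and $\T\vdash P=\sum_{P\raw{\gamma}P'}\gamma.P'$.
\end{lem}
\begin{proof}
Consider admissible expressions $E$ in which no free variable has a fully unguarded occurrence within an argument of $\tch$ or of a static operator. We show by structural induction that $E=\sum_k\gamma_k.E_k+\sum_lX_l$ is derivable, with the following properties. The $X_l$ are the free variables having a fully unguarded occurrence. The raw transitions of a closed instance $E\rho$ are the $(\gamma_k,E_k\rho)$ together with those of the $X_l\rho$.

Variables, $\nil$, prefixes and sums are immediate. The arguments of $\tch$ or of a static operator have no fully unguarded free variables. They therefore equal sums of prefixes, and (Exp1--3) apply. For $E\equiv\rec X.F$, admissibility lets us apply the hypothesis to $F$. Remove a summand $X$ by (Ung1), unfold by (Rec1), and replace the recursion by $E$ inside the prefixes. The resulting list of transitions is correct, because a shortest inference never passes through the summand $X$.
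\end{proof}

\begin{lem}\label{lem:graph}
Every admissible finite-state process $P$ is provably equal to a component of the standard solution of a graph set.
\end{lem}
\begin{proof}
Let $P\equiv P_1,\dots,P_n$ be reachable processes representing all reachable $\cong$-classes. Let $S$ be the graph set whose $i$th equation has a summand $\gamma.X_j$ whenever $P_i\ar{\gamma}P'\cong P_j$. Obtain the sequential set $S^+$ by adding to this equation the closed summand $\sigma.P'$, for each pre-empted raw tick $P_i\raw{\sigma}P'$.

By Lemma~\ref{lem:hnf} and (TCh1--3), the processes $P_i^\sharp$ provably solve $(S^+)^\sharp$. This set has no silent prefix, so it is guarded. Theorem~\ref{thm:unique} gives
\[P^\sharp=\sol((S^+)^\sharp)_1\equiv(\sol(S^+)_1)^\sharp .\]
Applying $[h]$ and using (Hide) on both sides, we get $P=\sol(S^+)_1$. The added summands are removed by (MP).
\end{proof}

\begin{thm}\label{thm:time}
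Let $P$ and $Q$ be admissible finite-state processes. Then $P\tc Q$ if and only if $\T\vdash P=Q$.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:soundT}. For the other, take the disjoint union of the graph sets given by Lemma~\ref{lem:graph}. By soundness the states representing $P$ and $Q$ are related by $\tc$. Apply Theorem~\ref{thm:sat}.
\end{proof}

\begin{cor}\label{cor:spec}
The system $\T$ is complete for all specification processes in which the arguments of static operators are closed. No condition on guardedness or on timed choice is needed.
\end{cor}
\begin{proof}
We first show that each specification expression with closed static arguments is provably equal to a weakly guarded one of the same kind, without new free variables. The latter can be taken to be a $\tch$-sum of variables, constants, timed prefixes and static terms. In the structural induction only $\rec X.F$ needs attention, with $F$ already such a sum. Replace each summand $X$ by $\nil$, using (TCh1,2) and (Ung2), or (Ung1) if $F\equiv X$. Then unfold once.

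The resulting process $P$ is admissible. We show that it has finitely many raw derivatives up to $\cong$, by induction on the nesting of static operators. Each static subterm of $P$ is closed, and so has finitely many derivatives up to $\cong$.

Let $\mathcal F$ consist of these derivatives, and of the finitely many subexpressions of $P$ closed by substituting the recursions that bind their variables. Timed prefixes and $\one$ count as primitive here. By induction on inferences, every raw successor of a member of $\mathcal F$ is a $\tch$-sum of members of $\mathcal F$. Hence so is every derivative of $P$. All members of $\mathcal F$ are specification processes, so there are finitely many such sums up to $\cong$. Now apply Theorem~\ref{thm:time}.
\end{proof}

For one clock, the class in Corollary~\ref{cor:spec} strictly contains the class $\mathcal P^{fs}_{DT}$ of~\cite{Bra}.

\section{Related Work}\label{sec:rw}

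\subsection{Priority and Divergence}

The closest work is~\cite{BG,Bra}, from which we take the basic calculus and the soundness of $\A$. Hermanns and Lohrey~\cite{HL} axiomatized maximal progress earlier, for a finer equivalence that is sensitive to some divergence. The use of $\Delta$ in normal forms, and laws of the form (Div1) and (Div2), come from Lohrey, D'Argenio and Hermanns~\cite{LDH}. Solving an equation set through its quotient, instead of merging two sets, is the method of Liu and Yu~\cite{LY}. Section~\ref{sec:basic} adds the generic substitution and the distinction between timed and untimed classes, which decides where a self-loop may be dropped.

\subsection{Time}

Timed prefix and timed choice go back to Hennessy and Regan~\cite{HR}. Multiple clocks without maximal progress were studied by Andersen and Mendler~\cite{AM}. Cleaveland, L\"uttgen and Mendler~\cite{CLM} combined multiple clocks with scoped maximal progress, and axiomatized their strong equivalence. Our comparison of offered actions at ticks, and the persistence of the root condition along ticks, are adapted from their weak congruence. Our calculus differs from theirs in using CSP-style operators and in attaching scopes to silent actions.

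Axiom (Hide) extends the idea of Baeten and Bravetti~\cite{BB} of moving hiding through recursion. Axiom (Fair) is in the spirit of fair abstraction rules~\cite{BBK}, but it enlarges a cycle instead of leaving it. The proof of Lemma~\ref{lem:mutual} uses the up-to technique of Sangiorgi and Milner~\cite{SM}.

The wider scope of $\T$ has a cost. It uses expansion laws and the schemata (Hide) and (Fair), whereas~\cite{Bra} treats parallel composition through auxiliary merge operators. Its derivations also use $\iota$ and relabelling, even for processes with one global clock.

\section{Future Work}\label{sec:fw}

Theorem~\ref{thm:time} does not cover finite-state processes with fully unguarded recursion through a static operator. It covers fully unguarded recursion through timed choice only by way of Corollary~\ref{cor:spec}. Such processes may have infinitely branching subterms, and Lemma~\ref{lem:hnf} is the step that would have to be replaced. We have not proved completeness of $\T$ for open terms. We also do not treat the hiding of clocks found in~\cite{NLM}, under which a tick becomes a silent step.

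\end{document}
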